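\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ls}{\lesssim}

\begin{document}
\title[Relaxation of large solutions of VPB]{Relaxation of large solutions of the Vlasov-Poisson-Boltzmann system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large time behavior of renormalized solutions of the two-species Vlasov-Poisson-Boltzmann system in $\R^3$, for arbitrary data of finite relative entropy and finite field energy. The electric field and the disparity between the species tend to zero, and both densities converge to the Maxwellian at infinity in the Hellinger distance of the whole phase space. No smallness, regularity, higher moments or lower bounds are assumed. The main difficulty is to control the low frequencies without a local energy balance. We replace that balance by a truncated balance of entropy, on which the field acts only at large velocities, and we bound this action by compensated integrability.
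\end{abstract}
\maketitle

\section{Introduction}

A dilute plasma of ions and electrons, with magnetic forces neglected and physical constants set to one, is modeled by the Vlasov-Poisson-Boltzmann system
\begin{equation}\label{VPB}
\begin{split}
&\partial_tF_\pm+v\cdot\nabla_xF_\pm\pm E\cdot\nabla_vF_\pm=Q_\pm:=Q(F_\pm,F_++F_-),\\
&\nabla_x\times E=0,\qquad \nabla_x\cdot E=\sigma:=\int_{\R^3}(F_+-F_-)\,dv .
\end{split}
\end{equation}
Here $F_\pm(t,x,v)\ge0$, $t\ge 0$, $x,v\in\R^3$, and $Q$ is the hard-sphere operator
\[
Q(f,g)=\int_{\R^3}\int_{\mathbb S^2}B\,(f'g'_*-fg_*)\,d\omega\,dv_*,\qquad B=|(v-v_*)\cdot\omega| .
\]
As usual $g_*,f',g'_*$ are the values at $v_*$, $v'=v-[(v-v_*)\cdot\omega]\omega$ and $v'_*=v+v_*-v'$.

We consider solutions that approach the Maxwellian $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ as $|x|\to\infty$ and are otherwise arbitrary. For $\alpha,\gamma\in\{+,-\}$ put
\[
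G_\alpha=F_\alpha/\mu,\qquad q_{\alpha\gamma}=\sqrt{G'_\alpha G'_{\gamma*}}-\sqrt{G_\alpha G_{\gamma*}},\qquad d\kappa=B\mu\mu_*\,d\omega\,dv_*\,dv,
\]
and, with $\hh(z)=z\log z-z+1$,
\[
h(t,x)=\sum_\alpha\int\hh(G_\alpha)\mu\,dv,\qquad D(t,x)=\sum_{\alpha,\gamma}\int q_{\alpha\gamma}^2\,d\kappa .
\]
Thus $h$ is the density of relative entropy. The function $D$ is a lower bound for the entropy production, because $(a-b)\log(a/b)\ge4(\sqrt a-\sqrt b)^2$.

By a \emph{renormalized solution} we mean $0\le F_\pm\in C([0,\infty);L^1_{loc}(\R^6))$ and $E\in L^\infty_tL^2_x$ which satisfy the second line of \eqref{VPB} and have the following properties.
\begin{itemize}
\item[(a)] For every $\beta\in C^1([0,\infty))$ whose derivative has compact support,
\begin{equation}\label{ren}
(\partial_t+v\cdot\nabla_x)\beta(F_\pm)\pm\nabla_v\cdot(E\beta(F_\pm))=\beta'(F_\pm)Q_\pm .
\end{equation}
\item[(b)] For some $H_0<\infty$ and all $t\ge0$,
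\begin{equation}\label{entropy}
\int h(t,x)\,dx+\frac12\int|E(t,x)|^2dx+\int_0^t\!\!\int D\,dx\,ds\le H_0 .
\end{equation}
\item[(c)] The mass of each species is conserved: $\partial_t\int F_\pm\,dv+\nabla_x\cdot\int vF_\pm\,dv=0$.
\end{itemize}
We say that the solution \emph{conserves momentum up to a defect} if
\begin{equation}\label{mom}
\partial_t\int v(F_++F_-)\,dv+\nabla_x\cdot\Big(\int v\otimes v\,(F_++F_-)\,dv+\tfrac12|E|^2I-E\otimes E+\mathfrak m\Big)=0
\end{equation}
for a matrix-valued measure $\mathfrak m(t)$ whose total variation is bounded in time.

These are the properties furnished by the construction of DiPerna and Lions \cite{DL}. That construction was extended to the Poisson coupling in \cite{L94} and to Maxwellian behavior at infinity in \cite{L93}, and the defect measure was introduced in \cite{LM}; see \cite[Chapter 4]{AS} for the setting of plasmas. Existence is not our subject, and nothing about the construction will be used. Classical solutions that decay sufficiently fast to $\mu$ satisfy all of the above.

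\smallskip
\noindent{\bf Notation.} We write $\nu=1+|v|$, $\langle f,g\rangle=\int fg\mu\,dv$, $|f|_2^2=\langle f,f\rangle$ and $|f|_\nu=|\nu^{1/2}f|_2$. For a set $A$ of velocities, $\mu(A)=\int_A\mu\,dv$. The norm of $L^p_x$ is $\|\cdot\|_p$, and $\hat f(\xi)$ is the Fourier transform in $x$. The operator $\Pi_\lambda$ is a smooth cutoff of the frequency $\xi$, obtained by dilating a fixed one, which equals $1$ for $|\xi|\le\lambda$ and $0$ for $|\xi|\ge2\lambda$. The analogous cutoff of the space-time frequency is $\widetilde\Pi_\lambda$. Constants in $\ls$ may depend on $H_0$, on the bound for $\mathfrak m$ and on fixed test functions. They never depend on the parameters $K,L,V,W,\lambda$ used below.

\smallskip
For small smooth perturbations of $\mu$, the behavior of \eqref{VPB} is well understood. Global solutions were constructed by Guo \cite{G02,G03}, and optimal decay rates in $\R^3$ were obtained in \cite{DS,YY} for one and for two species. Wang \cite{W} discovered that in the two-species system the field and the disparity $F_+-F_-$ decay exponentially, while the total density decays at the algebraic rate of the Boltzmann equation. This was refined by spectral analysis in \cite{LYZ}, and the asymptotic profile was recently identified in \cite{TXZ}.

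Much less is known for large data. In bounded domains, Desvillettes and Dolbeault \cite{DD} proved that renormalized solutions of the one-species system converge to Maxwellian states along subsequences of times. Lions \cite{L94} proved strong convergence along subsequences for the periodic Boltzmann equation. The rates of Desvillettes and Villani \cite{DV}, and their extension to the Poisson coupling \cite{Li}, are conditional on smoothness, moments and lower bounds; see \cite{HJKLP,Lee} for recent work on weaker conditions in the absence of a field. The large amplitude theory of \cite{DHWY} requires bounded data of small entropy.

In the whole space, compactness gives only local information. A disturbance could spread out, tend to zero in every ball, and keep its total size. For the Navier-Stokes equations, whether this can happen was Leray's question on the decay of weak solutions, answered in \cite{Ka,Ma,Sc,Wi}. We answer the corresponding question for \eqref{VPB}. We know of no earlier result of this kind for large solutions with a self-consistent field. The first theorem says that the plasma always becomes neutral.

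\begin{theorem}\label{th1}
Let $(F_\pm,E)$ be a renormalized solution of \eqref{VPB}. Then, for every $1\le p<2$,
\begin{equation}\label{Edecay}
\lim_{t\to\infty}\int_{\R^3}\min\big\{|E(t,x)|^p,|E(t,x)|^2\big\}\,dx=0,
\end{equation}
and
\begin{equation}\label{disp}
\lim_{t\to\infty}\int_t^{t+1}\!\!\iint_{\R^6}\big(\sqrt{F_+}-\sqrt{F_-}\big)^2\,dv\,dx\,ds=0 .
\end{equation}
\end{theorem}

The total density has undamped modes at zero frequency, and its treatment is harder. This is the main result.

\begin{theorem}\label{th2}
Let $(F_\pm,E)$ be a renormalized solution of \eqref{VPB} which conserves momentum up to a defect. Then
\begin{equation}\label{main}
\lim_{t\to\infty}\iint_{\R^6}\big(\sqrt{F_\pm(t,x,v)}-\sqrt{\mu(v)}\big)^2\,dv\,dx=0 .
\end{equation}
\end{theorem}

\begin{Remark}
The integrals in \eqref{Edecay}--\eqref{main} extend over all of space, no subsequence is extracted, and $H_0$ is arbitrary. Initially the solution may contain vacuum regions and unbounded concentrations of charge.
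\end{Remark}

\begin{Remark}
We obtain no rate of convergence. None can be expected from \eqref{entropy} alone, since the linearized system has no uniform rate in $L^2$. Nor do we prove that the relative entropy or $\|E\|_2$ tends to zero. What \eqref{Edecay} and \eqref{main} show is that, for every $K$,
\[
\iint_{G_\pm\le K}\hh(G_\pm)\mu\,dv\,dx+\int_{|E|\le K}|E|^2\,dx\to0 .
\]
So free energy can survive only by concentrating where $F_\pm/\mu$ or $|E|$ tends to infinity.
\end{Remark}

We now explain the proofs. A field that is merely in $L^2$ can create arbitrarily deep potential wells at small scales, so it is not a perturbation of free transport. It is one, however, at large velocities. By zooming out in $v$ we show that a solution without dissipation equals $\mu$, and this gives convergence in every unit ball. Velocity averaging then removes the nonlinear terms globally in space. The linear equations that remain contain the cancellation between the species that was used in \cite{W}, and they give Theorem \ref{th1}. They also remove all the frequencies $|\xi|\ge\lambda>0$ of the total density.

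It remains to show that nothing escapes to the frequency $\xi=0$. The heat equation $\partial_tf-\Delta f=S$ indicates what is needed. The contribution of $S$ to the frequencies $|\xi|\sim\lambda$ has $L^2$ norm at most
\[
C\lambda^{3/2}\sup_{|J|=\lambda^{-2}}\int_J\|S(t)\|_1\,dt .
\]
Hence the divergence of a term bounded in $L^1_x$ is harmless, but any other source must satisfy $\int_J\|S\|_1\,dt\ll|J|^{3/4}$ on long intervals $J$. The laws of mass and momentum have only errors of the first kind. A local law of energy is not available for renormalized solutions. If one renormalizes it, the work of the field appears as a source which is bounded in $L^1_x$ and has no known decay.

We use the entropy instead. The linearization of $\int F\log F\,dv$ at $\mu$ is the energy, up to sign and a multiple of the mass. Moreover the force does not appear in the balance of $\int\beta(F)\,dv$, whatever $\beta$ is. To make the collision term integrable we have to cut the velocities at some level $V$, and the force then reappears at $|v|\sim V$. Up to logarithms, we prove that the resulting source satisfies
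\[
\int_J\|S\|_1\,dt\ls V^{8/5}|J|^{1/2}+V^{-41/25}|J| .
\]
The first term is due to collisions. It comes from a quadratic recursion for the velocity tails (Lemma \ref{rate}). The second is due to the field, and comes from Serre's compensated integrability \cite{S1,S2} applied to the fast particles (Lemma \ref{fast}). The direct estimates would give the powers $V^2$ and $V^{-1/2}$, which are useless. Since $41/25>8/5$, there is a choice of $V$ which makes both terms much smaller than $|J|^{3/4}$.

Several ingredients are adapted from earlier work. The pointwise relaxation estimate \eqref{relax}, and the use of collision symmetries to bound conservation defects, come from the theory of hydrodynamic limits; see \cite{GS}. The vanishing argument in Section \ref{s23} is that of \cite{L84}. The moment equations are the macroscopic equations of \cite{G03,DS,W}, and the separate treatment of low frequencies goes back to \cite{Sc}.

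Theorems \ref{th1} and \ref{th2} are proved in Sections \ref{s2} and \ref{s3}. The tools we quote are stated in the Appendix.

\section{Dissipation estimates and proof of Theorem \ref{th1}}\label{s2}

\subsection{Basic estimates}
Fix a smooth, odd, nondecreasing function $\tau$, with $\tau(z)=z$ for $|z|\le3$ and $\tau$ constant for $z\ge4$. Our unknowns are the bounded functions
\[
u_\pm=\tau(\log G_\pm),\qquad \bar u=\tfrac12(u_++u_-).
\]
Let $e=(e_0,\dots,e_4)$ be a basis of ${\rm span}\{1,v,|v|^2\}$ which is orthonormal for $\langle\cdot,\cdot\rangle$, and let $P_0$ be the orthogonal projection on this space. We decompose
\begin{equation}\label{dec}
u_\pm=U\cdot e\pm\psi+w_\pm,\qquad U=\langle\bar u,e\rangle,\quad\psi=\tfrac12\langle u_+-u_-,1\rangle .
\end{equation}
At each point $(t,x)$ we set
\[
N^2=|u_+|_2^2+|u_-|_2^2,\qquad m^2=|w_+|_\nu^2+|w_-|_\nu^2,\qquad A=\{v:\max_\alpha|\log G_\alpha|>1\}.
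\]
Both $N$ and $m$ are bounded, and $\mu(A)\le N^2$.

\begin{lemma}\label{basic}
For almost every $(t,x)$ and all $L\ge0$,
\begin{gather}
N^2\ls h,\qquad |G_\alpha-1-u_\alpha|\ls\hh(G_\alpha),\qquad\int\nu^2F_\alpha\,dv\ls1+h,\label{elem}\\
\int_{|v|>L}\nu^2|F_\alpha-\mu|\,dv\ls h+e^{-L^2/8}\sqrt h,\label{tail}\\
m^2+\mu(A)\ls D+N^4 .\label{relax}
\end{gather}
\end{lemma}

\begin{proof}
The first two inequalities in \eqref{elem} are elementary, and the third follows from \eqref{tail}. If $G\ge e^{2+|v|^2/8}$, then $\nu^2|G-1|\ls\hh(G)$. Otherwise
\[
|G-1|\ls\sqrt{(1+G)\hh(G)}\ls e^{|v|^2/16}\sqrt{\hh(G)} .
\]
The Cauchy-Schwarz inequality now gives \eqref{tail}.

To prove \eqref{relax}, let $\Delta_{\alpha\gamma}=u'_\alpha+u'_{\gamma*}-u_\alpha-u_{\gamma*}$. We claim that $|\Delta_{\alpha\gamma}|\ls|q_{\alpha\gamma}|$ if at most one of $v,v_*,v',v'_*$ lies in $A$. By symmetry we may assume that the last three are not in $A$. Then $z=\log(G'_\alpha G'_{\gamma*}/G_{\gamma*})$ lies in $[-3,3]$, and $\Delta_{\alpha\gamma}=\tau(z)-\tau(\log G_\alpha)$. Since $y\mapsto\tau(2\log y)$ is Lipschitz,
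\[
|\Delta_{\alpha\gamma}|\ls|e^{z/2}-\sqrt{G_\alpha}|=|q_{\alpha\gamma}|/\sqrt{G_{\gamma*}}\ls|q_{\alpha\gamma}| .
\]

By the collision symmetries, the $\kappa$-measure of the set where two of the four velocities lie in $A$ is at most $C\langle\mathcal K\one_A,\one_A\rangle$. Here $\mathcal K$ is the sum of the three compact operators of Lemma \ref{lin}. The functions $\one_A/\sqrt{\mu(A)}$ tend weakly to zero when $\mu(A)\to0$. Hence this measure is at most $\epsilon(\mu(A))\mu(A)$, where $\epsilon$ is a nondecreasing function with $\epsilon(0+)=0$. The coercivity in Lemma \ref{lin} gives
\[
m^2\ls D+\epsilon(N^2)\mu(A).
\]
On $A$ we have $|u_\alpha|\ge1$ for some $\alpha$. By \eqref{dec} and Chebyshev's inequality, $\mu(A)\ls m^2+N^4$. The last two inequalities imply \eqref{relax} when $N$ is below a small constant. For larger $N$, \eqref{relax} is trivial.
\end{proof}

By taking linear combinations of products $\beta(z)\varphi(v)$ and passing to the limit, we may use in \eqref{ren} renormalizations that depend smoothly on $v$. In particular, with $\tau'_\pm=\tau'(\log G_\pm)$,
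\begin{equation}\label{ueq}
(\partial_t+v\cdot\nabla_x)u_\pm\pm\nabla_v\cdot(Eu_\pm)\mp\tau'_\pm E\cdot v=S_\pm:=\tau'_\pm Q_\pm/F_\pm .
\end{equation}
The same holds for smooth functions of $u_\pm$, with the chain rule.

\begin{lemma}\label{eqs}
For every $\varphi\in C_c^\infty(\R^3)$,
\begin{equation}\label{moments}
\begin{split}
&\partial_t\langle u_\pm,\varphi\rangle+\nabla_x\cdot\langle u_\pm,v\varphi\rangle\mp E\cdot\langle v,\varphi\rangle=r_\pm^\varphi,\\
&|r_\pm^\varphi|\ls D+\sqrt D+\sqrt{Dh}+|E|N .
\end{split}
\end{equation}
Moreover,
\begin{equation}\label{uS}
\langle|u_\pm|,|S_\pm|\rangle\ls D+\sqrt{Dh}.
\end{equation}
\end{lemma}

\begin{proof}
We use the identity
\begin{equation}\label{qid}
G'_\alpha G'_{\gamma*}-G_\alpha G_{\gamma*}=q_{\alpha\gamma}^2+2q_{\alpha\gamma}\sqrt{G_\alpha G_{\gamma*}} .
\end{equation}
Let $\qq^2=\sum_{\alpha,\gamma}\iint B\mu_*q_{\alpha\gamma}^2\,d\omega\,dv_*$, so that $|\qq|_2^2=D$. Where $S_\pm\neq0$ we have $|\log G_\pm|\le4$. So \eqref{qid} and \eqref{elem} give
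\begin{equation}\label{Sbound}
|S_\pm|\ls\qq^2+\qq\,\nu^{1/2}(1+h)^{1/2}.
\end{equation}
Together with $|\tau'_\pm-1|\ls|u_\pm|$, this proves \eqref{moments}. By \eqref{relax},
\begin{equation}\label{unu}
|u_\pm|_\nu^2\ls\min\{1,D+N^2\}.
\end{equation}
Hence $(1+h)|u_\pm|_\nu^2\ls D+h$, and \eqref{uS} follows from \eqref{Sbound}.
\end{proof}

\subsection{Convergence in bounded regions}
We first classify the solutions without dissipation. We do not assume that they are smooth or free of vacuum. The zero function is counted as a Maxwellian.

\begin{lemma}\label{liouville}
Let $(F_\pm,E)$ satisfy \eqref{ren} with right side $0$ for $t\in\R$, together with $\nabla_x\cdot E=\sigma$, $h\in L^\infty_tL^1_x$ and $E\in L^\infty_tL^2_x$. If $F_\pm(t,x,\cdot)$ is a Maxwellian for almost every $(t,x)$, then $F_\pm=\mu$.
\end{lemma}

\begin{proof}
Fix a species and write $\log G_\pm=a_\pm+b\cdot v+c|v|^2$, with $c=-\infty$ where $F_\pm=0$. For $V,K\ge1$, the function $f(t,x,z)=\tau\big(K^{-1}\log G_\pm(t,x,Vz)\big)$ solves
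\begin{equation}\label{zoom}
V^{-1}\partial_tf+z\cdot\nabla_xf\pm V^{-2}\nabla_z\cdot(Ef)=\pm K^{-1}\tau'\,E\cdot z .
\end{equation}

Take $K=V^2\to\infty$. Then $f\to\tau(c|z|^2)$ boundedly, and the limit satisfies $z\cdot\nabla_x\tau(c|z|^2)=0$. For almost every $(t,z)$ and every $\epsilon>0$, the set $\{x:|\tau(c|z|^2)|>\epsilon\}$ is therefore invariant under translations parallel to $z$. It also has finite measure, because $h$ is bounded below on it. So it is a null set. Thus $c=0$ almost everywhere, and there is no vacuum.

Next take $K=V\to\infty$. Then $f\to\tau(b\cdot z)$, and the same argument gives $b=0$.

Now $G_\pm=e^{a_\pm(t,x)}$. With $\tau_K=K\tau(\cdot/K)$, the part of \eqref{zoom} that is odd in $z$ reads
\[
\nabla_x\tau_K(a_\pm)=\pm\tau'_K(a_\pm)E .
\]
The entropy bound gives $\tau_K(a_\pm)\in L^2_x$, so $\|\tau_K(a_\pm)\|_6\ls\|E\|_2$. Letting $K\to\infty$, we find $a_\pm\in L^6_x$ and $\nabla_xa_\pm=\pm E$. Hence $a_+=-a_-=:\Phi$, and $\Delta\Phi=2\sinh\Phi\in L^1_x+L^2_x$. Testing with $\tau(\Phi)\in H^1\cap L^\infty$ gives
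\[
\int\tau'(\Phi)|\nabla\Phi|^2dx+2\int\tau(\Phi)\sinh\Phi\,dx=0 .
\]
Therefore $\Phi=0$.
\end{proof}

\begin{lemma}\label{local}
As $t\to\infty$, \ $\displaystyle\sup_{x_0\in\R^3}\int_t^{t+1}\!\!\int_{|x-x_0|\le1}N^2\,dx\,ds\to0$.
\end{lemma}

\begin{proof}
Let $t_n\to\infty$ and $x_n\in\R^3$. Denote by $F^n,E^n,h^n,D^n$ the translates by $(t_n,x_n)$. It suffices to find a subsequence along which $F^n_\pm\to\mu$ locally in measure.

By \eqref{entropy}, $D^n\to0$ in $L^1$ on bounded time intervals. By \eqref{qid} and \eqref{elem}, the right side of \eqref{ren} then tends to $0$ in $L^1_{loc}$. Lemma \ref{avg}, applied after localization, shows that the averages $\int\beta(F^n_\pm)\varphi\,dv$ with $\varphi\in C_c^\infty$ are relatively compact in $L^1_{loc}$. The entropy bound makes $F^n_\pm$ uniformly integrable, so the same is true of $\int F^n_\pm\varphi\,dv$. We extract a subsequence along which all these averages converge, and $E^n\rightharpoonup E^\infty$ weakly-$*$ in $L^\infty_tL^2_x$.

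Fix $K$ and a bounded time interval. We have $h^n\le K$ outside a set of measure $O(1/K)$. On $\{h^n\le K\}$, Lemma \ref{maxw} shows that the $L^1_v$ distance from $F^n_\pm(t,x,\cdot)$ to a fixed compact set of Maxwellians tends to zero in measure. On a compact subset of $L^1_v$, two functions are close as soon as a suitable finite family of their averages are close. Since $K$ is arbitrary, $F^n_\pm$ is locally Cauchy in measure as an $L^1_v$-valued function of $(t,x)$. Its limit $F^\infty_\pm(t,x,\cdot)$ is a Maxwellian.

By uniform integrability the convergence holds in $L^1_{loc}(dt\,dx;L^1_v)$. We can thus pass to the limit in \eqref{ren} and in the Poisson equation. The entropy bound is preserved by Fatou's lemma, and Lemma \ref{liouville} gives $F^\infty_\pm=\mu$.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}\label{s23}
Let $t_n\to\infty$ and $T\ge2$, and put $J_n=(t_n-T,t_n+T)$. Let $\eta(t)=\eta_0((t-t_n)/T)$, where $\eta_0\in C_c^\infty(-1,1)$ equals $1$ on $[-\frac12,\frac12]$. We write $\mathbf o$ for any sequence that tends to zero in $(L^1+L^2)(J_n\times\R^3)$, and $\mathbf o_2$ for one that tends to zero in $L^2$. The symbol $\partial\mathbf o_2$ stands for a sum of first order space-time derivatives of such terms. We shall use that, for bounded $g$,
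\begin{equation}\label{interp}
g=g_1+g_2\quad\Longrightarrow\quad\|g\|_{L^2}^2\ls\|g\|_{L^\infty}\|g_1\|_{L^1}+\|g_2\|_{L^2}^2 .
\end{equation}

\emph{Step 1: the nonlinear terms vanish.} Let $\varphi_1\in C_c^\infty(\R^3)$. By \eqref{ueq} and \eqref{uS}, the function $\eta u_\pm^2\varphi_1$ satisfies the hypotheses of Lemma \ref{avg}, with bounds that are uniform in $n$ and global in $x$. Indeed, its sources integrated in $v$ are bounded by $N^2+|E|N+D+\sqrt{Dh}$.

So for $\varphi\in C_c^\infty$, the averages $\eta\langle u_\pm^2,\varphi\rangle$ are bounded in $W^{s,p}(\R^4)$. They differ by $O(\epsilon^s)$ in $L^p$ from their mollifications at scale $\epsilon$. For fixed $\epsilon$, these mollifications tend to zero uniformly, by Lemma \ref{local}. Hence the measure of the set where the average exceeds a given $\delta>0$ tends to zero. Since $u_\pm$ is bounded, large velocities contribute uniformly little to $N$. As $T$ is arbitrary, we conclude that
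\[
|\{N>\delta\}\cap(J_n\times\R^3)|\to0\qquad\text{for every }\delta>0 .
\]
Since $N$ and $E$ are bounded in $L^\infty_tL^2_x$, it follows that $N^2=\mathbf o_2$ and $|E|N=\mathbf o$. By \eqref{relax} and \eqref{moments},
\begin{equation}\label{vanish}
m=\mathbf o_2,\qquad r_\pm^\varphi=\mathbf o,\qquad\int_{J_n}\!\int\mu(A)\,dx\,dt\to0 .
\end{equation}
For $K\ge e^2$ we have $\int_AF_\alpha\,dv\ls K\mu(A)+h/\log K$. Hence
\begin{equation}\label{excess}
\int_{J_n}\!\int\!\!\int_AF_\alpha\,dv\,dx\,dt\to0 .
\end{equation}
Finally, $|G_\alpha-1-u_\alpha|\ls u_\alpha^2+(1+G_\alpha)\one_A$. Therefore
\begin{equation}\label{charge}
\sigma=2\psi+\mathbf o .
\end{equation}

\emph{Step 2: the disparity.} Subtract the two equations in \eqref{moments}. Choose test functions $\varphi$ for which $(\langle\varphi,1\rangle,\langle\varphi,v\rangle)$ runs through the standard basis of $\R^4$. By \eqref{dec} and \eqref{vanish},
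\begin{equation}\label{ohm}
\partial_t\psi=\mathbf o+\partial\mathbf o_2,\qquad\nabla_x\psi-E=\mathbf o+\partial\mathbf o_2 .
\end{equation}
A smooth multiplier on $\R^4$ that vanishes near the origin and is homogeneous of degree $-1$ at infinity has an integrable kernel. Since $\eta E$ and $\eta'\psi$ are bounded in $L^2$, \eqref{ohm} and \eqref{interp} give
\[
\limsup_n\|(1-\widetilde\Pi_K)(\eta\psi)\|_{L^2(\R^4)}\le C_T/K .
\]
For fixed $K$, the operator $\widetilde\Pi_K$ maps terms of type $\eta\mathbf o$, and all their derivatives, to sequences that tend to zero in $L^2(\R^4)$. Take the divergence of the second equation in \eqref{ohm} and use \eqref{charge}. This gives $(\Delta_x-2)\widetilde\Pi_K(\eta\psi)\to0$ in $L^2$. We conclude that $\eta\psi\to0$ in $L^2$. Returning to \eqref{ohm}, we also get
\begin{equation}\label{Eband}
\widetilde\Pi_K(\eta E)\to0\quad\text{in }L^2(\R^4)\text{ for every }K .
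\end{equation}
Outside $A$ we have $|\sqrt{G_+}-\sqrt{G_-}|\ls|u_+-u_-|=|2\psi+w_+-w_-|$. Together with \eqref{vanish} and \eqref{excess}, this proves \eqref{disp}.

\emph{Step 3: the field.} By \eqref{tail}, the charge $\sigma$ and the current $j=\int v(F_+-F_-)\,dv$ are bounded in $L^\infty_t(L^1_x+L^2_x)$. By (c),
\[
\partial_t\Pi_KE=-\Pi_K\nabla\Delta^{-1}\nabla\cdot j
\]
is bounded in $L^\infty_tL^2_x$ for each $K$. Thus $\eta\Pi_KE$ is bounded in $H^1(\R^4)$, and by \eqref{Eband} it tends to zero in $L^2(\R^4)$. Being Lipschitz in time with values in $L^2_x$, it satisfies $\|\Pi_KE(t_n)\|_2\to0$.

On the other hand, $(1-\Pi_K)E$ is the convolution of $\sigma$ with a kernel whose $L^1$ norm is $O(1/K)$. Hence $E(t)\to0$ in $L^1_x+L^2_x$, which implies \eqref{Edecay} for $p=1$. The case $1<p<2$ follows by H\"older's inequality on $\{|E|>1\}$ and the bound on $\|E\|_2$. This proves Theorem \ref{th1}.\hfill$\Box$

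\smallskip
The same equations control the total density away from $\xi=0$.

\begin{lemma}\label{high}
For every $\lambda>0$,
\[
\lim_{t\to\infty}\int_t^{t+1}\big(\|m\|_2^2+\|\psi\|_2^2+\|(1-\Pi_\lambda)U\|_2^2\big)\,ds=0 .
\]
\end{lemma}

\begin{proof}
Only the last term is new. Add the two equations in \eqref{moments}; the linear field terms cancel. Take for $\varphi$ the monomials of degree at most $3$, multiplied by a fixed nonnegative bump function. This gives a first order system with constant coefficients,
\[
\mathcal M(\partial_t,\nabla_x)U=\mathbf o+\partial\mathbf o_2 .
\]
Its symbol is injective at every real $(\xi_0,\xi)\ne0$. Indeed, if $Z\in\mathbb C^5$ is in its kernel, then the cubic polynomial $(\xi_0+\xi\cdot v)(Z\cdot e)$ is orthogonal to all the test functions. It therefore vanishes, and $Z=0$.

So the symbol has a smooth left inverse, homogeneous of degree $-1$. Apply it to the equation for $\eta U$. Use $1-\Pi_\lambda=(1-\Pi_\lambda)(1-\widetilde\Pi_{\lambda/2})$, the bound $\|\eta'U\|_{L^2}^2\ls1/T$ and \eqref{interp}. We obtain
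\[
\limsup_n\|(1-\Pi_\lambda)(\eta U)\|_{L^2(\R^4)}^2\ls\lambda^{-2}T^{-1}.
\]
Since $\eta=1$ on $[t_n,t_n+1]$ and $T$ is arbitrary, the lemma follows.
\end{proof}

\section{Low frequency estimates and proof of Theorem \ref{th2}}\label{s3}

\subsection{The truncated entropy balance}
We begin with a bound, at a fixed point $(t,x)$, for the collision rate of the particles whose phase space density is bounded. Write $F=F_++F_-$.

\begin{lemma}\label{rate}
If $h\ge1$ and $V\ge1$, then
\begin{equation}\label{rateeq}
\int_{|v|\le3V}\int_{\R^3}|v-v_*|\min\{F,3\}\,F_*\,dv_*\,dv\ls V^{16/5}h+VD .
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho=\int F\,dv$ and $M(R)=\int_{|v|\ge R}F\,dv$. By \eqref{elem} and Jensen's inequality,
\begin{equation}\label{rhoh}
\int\nu^2F\,dv+\rho\log\rho\ls h .
\end{equation}
The region $|v|\le1$ contributes $O(h)$ to \eqref{rateeq}. For $W\ge1$, the shell $W\le|v|\le2W$ contributes at most
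\[
I_W=C\min\{W^3,M(W)\}\,(W\rho+h).
\]
By summation over dyadic $W$, it suffices to show that $I_W\ls W^{16/5}h+WD$. This is clear if $\rho\le W^{-4/5}h$. We therefore assume $\rho>W^{-4/5}h$.

Let $\epsilon>0$ be a small constant. By \eqref{rhoh}, $M(W_0)\le\epsilon\rho$ for $W_0=C_\epsilon W^{2/5}$, and $\log\rho\ls W^{4/5}$. We parametrize collisions by
\[
v',v'_*=\tfrac12(v+v_*)\pm\tfrac12|v-v_*|n,\qquad n\in\mathbb S^2 .
\]
In these variables $B\,d\omega$ becomes a constant multiple of $|v-v_*|\,dn$. For $R\ge100W_0$, consider the collisions with
\[
|v|\ge R,\qquad|v_*|\le W_0,\qquad|n\cdot v|\le|v|/100 .
\]
They satisfy $|v-v_*|\ge1$ and $|v'|,|v'_*|\ge2R/3$. By the triangle inequality in $\R^4$,
\[
FF_*\le2F'F'_*+2\big(\sqrt{F'F'_*}-\sqrt{FF_*}\big)^2\le2F'F'_*+2\mu\mu_*\sum_{\alpha,\gamma}q_{\alpha\gamma}^2 .
\]
Integrate over these collisions with respect to $dn\,dv_*\,dv$. In the term $F'F'_*$, exchange the pre- and post-collisional variables. This gives
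\begin{equation}\label{recursion}
\rho M(R)\le C_1\big(D+M(2R/3)^2\big),\qquad R\ge100W_0,
\end{equation}
where $C_1$ does not depend on $\epsilon\le\frac12$.

Put $s_i=2C_1M(100W_0(3/2)^i)/\rho$ and $\vartheta=2C_1^2D/\rho^2$. Then $s_{i+1}\le\vartheta+s_i^2/2$, and $s_0\le1/2$ if $\epsilon$ is small. If $\vartheta\le1/8$, induction gives $s_i\le2\vartheta+2^{-2^i}$. If $\vartheta>1/8$, then trivially $M\le\rho\ls D/\rho$. Since $\log2/\log(3/2)>5/3$, in both cases
\[
M(W)\ls D/\rho+\rho\exp\big(-c(W/W_0)^{5/3}\big)\ls D/\rho+\exp\big(CW^{4/5}-c'W\big)\ls D/\rho+1 .
\]
As $h\le W\rho$ and $\rho\ls h$, we get $I_W\ls WD+Wh$.
\end{proof}

From now on $V$ is a large parameter. We put $\delta=V^{-200}$, and we define $L$ by requiring $\mu=2\delta$ on $|v|=L$. Then $L^2=400\log V+O(1)$, so that $L\le V/4$ and $e^{-L^2/8}\ls V^{-50}$. The notation $L^C$ stands for a fixed power of $L$. We also put
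\[
d(t)^2=\int D\,dx,\qquad k(t)=V^{1/2}d(t)^2+V^{8/5}d(t).
\]
By \eqref{entropy},
\begin{equation}\label{kint}
\int_Jk\,dt\ls V^{8/5}|J|^{1/2}\qquad\text{for every interval $J$ with }|J|\ge1 .
\end{equation}

Let $\beta_1$ be smooth, with $\beta_1(0)=0$ and $0\le\beta_1'\le1$. We take $\beta_1'$ equal to $1$ on $[\delta,2]$ and supported in $[\delta/2,3]$. Let $\chi_1$ be a smooth cutoff, equal to $1$ for $1\le|z|\le2$ and supported in $\frac12\le|z|\le3$. Replacing $\chi_1$ by its $1000$th power, we may assume that $|\nabla\chi_1|\ls\chi_1^{0.999}$. Then
\begin{equation}\label{flat}
|\nabla\chi_1|\ls V^{1/100}\chi_1+V^{-9}.
\end{equation}
The fast particles are described by
\[
f_\pm=\beta_1(F_\pm)\chi_1(v/V),\qquad\varrho_\pm=\int f_\pm\,dv .
\]

\begin{lemma}\label{fast}
For every interval $J\subset[0,\infty)$ with $|J|\ge1$,
\begin{equation}\label{fasteq}
\int_JV^{-1}\|\varrho_\pm(t)\|_2\,dt\ls V^{-41/25}|J|+V^{8/5}|J|^{1/2}.
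\end{equation}
\end{lemma}

\begin{proof}
We fix a species and omit its index from $f$ and $\varrho$. Let $y(t)=\|\varrho(t)\|_2$ and $\Sigma=\{V/2\le|v|\le3V\}$. If $v\in\Sigma$ and $F_\pm\ge\delta/2$, then $\log G_\pm\gtrsim V^2$. Hence
\begin{equation}\label{mass}
\int_\Sigma F_\pm\one_{F_\pm\ge\delta/2}\,dv\ls V^{-2}h .
\end{equation}
It follows that $\varrho^*=\int_\Sigma\beta_1(F_\pm)\,dv$ satisfies $\|\varrho^*\|_1\ls V^{-2}$ and $\varrho^*\ls V^3$. In particular $y\le\|\varrho^*\|_2\ls V^{1/2}$.

We claim that
\begin{equation}\label{collfast}
\iint_{\R^3\times\Sigma}|\beta_1'(F_\pm)Q_\pm|\,dv\,dx\ls k(t).
\end{equation}
By \eqref{qid}, the integral in $v$ is at most $CD+C\sqrt{D\mathcal R}$, where
\[
\mathcal R=\int_\Sigma\int|v-v_*|F_\pm\one_{\delta/2\le F_\pm\le3}\,F_*\,dv_*\,dv .
\]
If $h\ge1$, Lemma \ref{rate} gives $\mathcal R\ls V^{16/5}h+VD$. If $h\le1$, then $\mathcal R\ls h$ by \eqref{mass} and \eqref{elem}. The claim follows by integration in $x$.

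Now multiply \eqref{ren} by $\chi_1(v/V)(1,v)$ and integrate in $v$:
\[
\partial_t\varrho+\nabla_x\cdot\int vf\,dv=r_0,\qquad\partial_t\int vf\,dv+\nabla_x\cdot\int v\otimes vf\,dv=r_1 .
\]
By \eqref{flat}, \eqref{collfast} and the bound on $\|E\|_2$,
\[
V\|r_0\|_1+\|r_1\|_1\ls g(t):=V^{1/100}y(t)+V^{-8}+Vk(t).
\]
Let $I$ be a bounded interval with $\int_Ig\,dt\le V^{-1}$. In the variables $(t',x)=(Vt,x)$, consider the nonnegative symmetric $4\times4$ tensor
\[
\mathbb T=\one_{t\in I}\int f\,(1,v/V)\otimes(1,v/V)\,dv .
\]
Its divergence is a measure of total variation $O(V^{-2})$. The sources contribute $CV^{-1}\int_Ig\,dt$, and each endpoint of $I$ contributes $C\sup_t\|\varrho\|_1$.

Let $\Gamma$ be the covariance matrix of the probability density $f/\varrho$. For $t\in I$ we have $\det\mathbb T=V^{-6}\varrho^4\det\Gamma$. By Chebyshev's inequality, half of the mass of $f$ lies in an ellipsoid of volume $C\sqrt{\det\Gamma}$. Since $f\le3$, this gives $\det\Gamma\gtrsim\varrho^2$, and so $\det\mathbb T\gtrsim V^{-6}\varrho^6$. Lemma \ref{serre} now yields $V^{-1}\int_Iy^2\,dt\ls V^{-8/3}$, that is,
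\[
\int_Iy^2\,dt\ls V^{-5/3}.
\]

We may cut $J$ into at most $1+V\int_Jg\,dt$ such intervals. Therefore
\[
\int_Jy^2\,dt\ls V^{-5/3}+V^{-2/3}\int_J\big(V^{1/100}y+V^{-8}+Vk\big)\,dt .
\]
We absorb the term containing $y$ by Young's inequality and obtain
\[
\int_Jy^2\,dt\ls V^{-5/3}+V^{-4/3+1/50}|J|+V^{1/3}\int_Jk\,dt .
\]
Finally $V^{-1}y\le V^{-5/3}+V^{-1/3}y^2$ and $\frac53-\frac1{50}>\frac{41}{25}$. With \eqref{kint}, this gives \eqref{fasteq}.
\end{proof}

We can now derive the law that replaces the conservation of energy.

\begin{lemma}\label{balance}
There are functions $s,\mathbf j,\mathcal C_1,\mathcal C_2$ of $(t,x)$, depending on $V$, such that
\[
\partial_ts+\nabla_x\cdot\mathbf j=\mathcal C_1+\mathcal C_2
\]
and
\begin{gather}
|s-\langle\bar u,\log\mu\rangle|+|\mathbf j-\langle\bar u,v\log\mu\rangle|\ls L^Ch+V^{-40}\sqrt h,\label{sj}\\
|\mathcal C_2|\ls V^{-40}\sqrt D,\qquad\int_J\|\mathcal C_1\|_1\,dt\ls L^C\big(V^{-41/25}|J|+V^{8/5}|J|^{1/2}\big)\quad\text{if }|J|\ge1 .\label{defect}
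\end{gather}
\end{lemma}

\begin{proof}
Let $\zeta$ be a smooth cutoff, equal to $1$ on $[2\delta,1]$ and supported in $[\delta,2]$, with $|\zeta'(z)|\ls1/z$. Define $\beta$ by $\beta(0)=0$ and $\beta'(z)=\zeta(z)\log z$. Then
\begin{equation}\label{beta}
|\beta'|+z|\beta''|\ls L^2,\qquad|\beta|\ls L^2\beta_1,\qquad\beta'(\mu)=\log\mu\ \text{ for }|v|\le L .
\end{equation}
Let $\chi(v)=\chi_0(v/V)$, where $\chi_0$ is a radial cutoff equal to $1$ for $|z|\le1$ and supported in $|z|\le2$. Set
\[
(s,\mathbf j)=\frac12\sum_\alpha\int\big(\beta(F_\alpha)-\beta(\mu)\big)(1,v)\chi\,dv .
\]
By \eqref{ren}, $\partial_ts+\nabla_x\cdot\mathbf j=\mathcal C+\mathcal F$, where
\[
\mathcal C=\frac12\sum_\alpha\int\beta'(F_\alpha)Q_\alpha\chi\,dv,\qquad\mathcal F=\frac12E\cdot\int\big(\beta(F_+)-\beta(F_-)\big)\nabla\chi\,dv .
\]

We first prove \eqref{sj}. For $|v|\le L$, Taylor's formula, \eqref{beta} and \eqref{elem} give
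\[
\beta(F_\alpha)-\beta(\mu)=\mu u_\alpha\log\mu+O\big(L^2\mu\,\hh(G_\alpha)\big).
\]
For $|v|>L$ we use $|\beta(F_\alpha)-\beta(\mu)|\ls L^2|F_\alpha-\mu|$ and \eqref{tail}. We also use $\langle|u_\alpha|,\nu^3\one_{|v|>L}\rangle\ls V^{-40}N$. This proves \eqref{sj}.

The force term satisfies $|\mathcal F|\ls L^2V^{-1}|E|(\varrho_++\varrho_-)$. By Lemma \ref{fast}, it obeys the bound required of $\mathcal C_1$. By \eqref{kint}, it remains to show that
\begin{equation}\label{Cb}
|\mathcal C|\ls L^C\big(V^{1/2}D+V^{8/5}\sqrt{Dh}\big)+V^{-40}\sqrt D .
\end{equation}
Where $h\ge1$, this follows from \eqref{qid}, the Cauchy-Schwarz inequality and Lemma \ref{rate}.

Suppose now that $h\le1$. Since $\log\mu$ is a collision invariant, the symmetries of $\kappa$ give $\sum_{\alpha,\gamma}\int q_{\alpha\gamma}\log\mu\,d\kappa=0$. By \eqref{qid},
\[
\mathcal C=\sum_{\alpha,\gamma}\int\Big(\frac12q_{\alpha\gamma}^2\beta'(F_\alpha)\chi+q_{\alpha\gamma}(X_1+X_2)\Big)d\kappa,
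\]
where
\[
X_1=\big(\sqrt{G_{\gamma*}}-1\big)\sqrt{G_\alpha}\,\beta'(F_\alpha)\chi,\qquad X_2=\sqrt{G_\alpha}\,\beta'(F_\alpha)\chi-\log\mu .
\]
We have $(\sqrt G-1)^2\le\min\{\hh(G),|G-1|\}$. Splitting at $|v_*|=L$ and using \eqref{elem} and \eqref{tail}, we get
\[
\int X_1^2\,d\kappa\ls L^4\big|\sqrt{G_\gamma}-1\big|_\nu^2\ls L^5h+V^{-80}.
\]
By \eqref{beta}, the function $z\mapsto z\beta'(\mu z^2)$ has Lipschitz constant $O(L^2)$. Hence $|X_2|\ls L^2|\sqrt{G_\alpha}-1|$ for $|v|\le L$. For $|v|>L$ we have $X_2^2\ls L^4G_\alpha+\nu^4$. By \eqref{tail} again, $\int X_2^2\,d\kappa\ls L^5h+V^{-80}$. The Cauchy-Schwarz inequality gives \eqref{Cb}.
\end{proof}

\subsection{Low frequency estimates}
In this subsection we assume \eqref{mom}.

\begin{lemma}\label{low}
We have \ $\displaystyle\lim_{\lambda\to0}\ \sup_{t\ge0}\int_{|\xi|\le\lambda}|\hat U(t,\xi)|^2\,d\xi=0$.
\end{lemma}

\begin{proof}
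Let $\lambda$ be a small dyadic number, and let $\|\cdot\|_{(\lambda)}$ be the norm of $L^2(\lambda<|\xi|\le2\lambda)$. We choose
\[
V=\lambda^{-4/13}.
\]
Call $r$ a \emph{remainder} if, uniformly in $t$, it is the sum of a measure of total variation $O(L^C)$ and a function of $L^2_x$ norm $O(V^{-40})$. Then $\|\hat r(t)\|_{(\lambda)}\ls\lambda^{3/2}L^C$.

We write $\mathbf d$ for functions that are bounded by $C\sqrt D$ and do not depend on $V$. Only finitely many will occur. Let $a_\lambda(t)$ be the sum of their norms $\|\hat{\mathbf d}(t)\|_{(\lambda)}$. By Plancherel's theorem and \eqref{entropy},
\begin{equation}\label{asum}
\sum_\lambda\int_0^\infty a_\lambda(t)^2\,dt<\infty .
\end{equation}
By \eqref{relax}, $m\ls\sqrt D+h$. So every moment of $w_\pm$ has the form $\mathbf d+r$.

\emph{Step 1: the conservation laws.} Let $p$ be a polynomial of degree at most $2$. Splitting at $|v|=L$ and using \eqref{elem} and \eqref{tail}, we see that $\int p\,(F_\alpha-\mu)\,dv-\langle u_\alpha,p\rangle$ is a remainder. So are $E\otimes E$, $|E|^2$ and $\mathfrak m$. The functions $1,v,\log\mu$ span the collision invariants. A linear combination of (c), \eqref{mom} and Lemma \ref{balance} therefore gives
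\begin{equation}\label{cons}
\partial_t(U+r)+\sum_{j=1}^3\partial_j\big(\mathbf A_jU+\mathbf d+r\big)=(\mathcal C_1+\mathcal C_2)\,\mathbf c .
\end{equation}
Here $\mathbf c\in\R^5$ is a constant vector, $(\mathbf A_j)_{kl}=\langle v_je_k,e_l\rangle$, and $r$ denotes various remainders. We put $\mathbf A(\xi)=\sum_j\xi_j\mathbf A_j$.

\emph{Step 2: a dissipative corrector.} Choose $\varphi_{jk}\in C_c^\infty(\R^3)$ such that
\[
\langle\varphi_{jk},p\rangle=\langle(I-P_0)(v_je_k),p\rangle\quad\text{for all polynomials $p$ of degree at most }3 .
\]
Then $Y_{jk}=\langle\bar u,\varphi_{jk}\rangle$ is a moment of $w_++w_-$. Average the two equations \eqref{moments} with $\varphi=\varphi_{jk}$. Since $\sqrt{Dh}+|E|N\ls D+h+|E|^2$, we get
\begin{equation}\label{corr}
\partial_tY_{jk}+\sum_{j',l}\langle(I-P_0)(v_je_k),v_{j'}e_l\rangle\,\partial_{j'}U_l=\nabla_x\cdot(\mathbf d+r)+\mathbf d+r+O(D).
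\end{equation}
Define the nonnegative symmetric matrix
\[
\mathbf B(\xi)_{kl}=\langle(I-P_0)(\xi\cdot v\,e_k),(I-P_0)(\xi\cdot v\,e_l)\rangle .
\]
Let $Z_k=\hat U_k+\hat r_k-i\sum_j\xi_j\hat Y_{jk}$, where $r$ is the remainder under the time derivative in \eqref{cons}. Then
\begin{equation}\label{ZU}
\|Z-\hat U\|_{(\lambda)}\ls\lambda^{3/2}L^C+\lambda a_\lambda(t)\quad\text{for a.e. }t,\qquad\sup_{t\ge0}\|Z-\hat U\|_{(\lambda)}\ls\lambda .
\end{equation}
The second bound uses that $Y$ is bounded in $L^\infty_tL^2_x$.

Adding the Fourier transforms of \eqref{cons} and \eqref{corr} as in the definition of $Z$ gives an equation for $\partial_tZ+(i\mathbf A+\mathbf B)\hat U$. We replace $\hat U$ by $Z$ using the first bound in \eqref{ZU}, and obtain
\begin{equation}\label{Zeq}
\big\|\partial_tZ+(i\mathbf A+\mathbf B)Z\big\|_{(\lambda)}\ls\lambda a_\lambda+\lambda^{5/2}(L^C+d^2)+V^{-40}d+\lambda^{3/2}\|\mathcal C_1\|_1 .
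\end{equation}

\emph{Step 3: integration in time.} Let $\xi\neq0$, and suppose that $\mathbf B(\xi)X=0$ and $\mathbf A(\xi)X=zX$. Then $(\xi\cdot v-z)(X\cdot e)=0$ identically in $v$, so $X=0$. By Lemma \ref{SK},
\[
|e^{-t(i\mathbf A+\mathbf B)}|\ls e^{-c\lambda^2t}\qquad\text{for }\lambda<|\xi|\le2\lambda .
\]
We apply Duhamel's formula to \eqref{Zeq}. The first term on the right contributes $C\|a_\lambda\|_{L^2_t}$. The next two contribute $O(\lambda^{1/2}L^C)$. For the last one, cut the time axis into intervals of length $\lambda^{-2}$ and use \eqref{defect}. Its contribution is at most
\[
CL^C\lambda^{3/2}\big(V^{-41/25}\lambda^{-2}+V^{8/5}\lambda^{-1}\big)=CL^C\big(\lambda^{3/650}+\lambda^{1/130}\big)\ls\lambda^{1/300}.
\]
With \eqref{ZU}, we conclude that
\[
\sup_{t\ge0}\|\hat U(t)\|_{(\lambda)}\ls\|\hat U(0)\|_{(\lambda)}+\|a_\lambda\|_{L^2_t}+\lambda^{1/300}.
\]
The right side is square summable over dyadic $\lambda$, by \eqref{asum} and because $U(0)\in L^2_x$. This proves the lemma.
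\end{proof}

\subsection{Proof of Theorem \ref{th2}}
By \eqref{dec} and Lemmas \ref{high} and \ref{low},
\begin{equation}\label{slab}
\int_t^{t+1}\|N(s)\|_2^2\,ds\to0\qquad\text{as }t\to\infty .
\end{equation}
To remove the average in time, integrate the equation for $u_\pm^2$ against $\mu\,dv\,dx$. By \eqref{uS} and \eqref{unu},
\[
\Big|\frac{d}{dt}\|N\|_2^2\Big|\ls\int\Big(D+\sqrt{Dh}+|E|\big(\sqrt D+N\big)\Big)dx\ls d^2+d+\|N\|_2 .
\]
By \eqref{entropy} and \eqref{slab}, the integral of the right side over $[t,t+1]$ tends to zero. Hence $\|N(t)\|_2\to0$ as $t\to\infty$ outside a null set of times. The continuity of $F_\pm$ in $L^1_{loc}$ and Fatou's lemma remove the exceptional set.

Finally, for $K\ge e^2$ we have
\[
\big(\sqrt{G_\pm}-1\big)^2\ls Ku_\pm^2+\frac{\hh(G_\pm)}{\log K},
\]
as one sees by distinguishing $G_\pm\le K$ from $G_\pm>K$. Therefore
\[
\limsup_{t\to\infty}\iint\big(\sqrt{F_\pm}-\sqrt\mu\big)^2\,dv\,dx\ls\frac{H_0}{\log K}.
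\]
Letting $K\to\infty$ proves \eqref{main}.\hfill$\Box$

\appendix
\section{Analytic tools}

\subsection{Collision operators}
\begin{lemma}\label{lin}
The three operators which send $f$ to
\[
\iint B\mu_*f_*\,d\omega\,dv_*,\qquad\iint B\mu_*f'\,d\omega\,dv_*,\qquad\iint B\mu_*f'_*\,d\omega\,dv_*
\]
are compact on $L^2(\mu\,dv)$. Moreover, for any pair $u_\pm\in L^2(\nu\mu\,dv)$, decomposed as in \eqref{dec},
\[
\sum_{\alpha,\gamma}\int(u'_\alpha+u'_{\gamma*}-u_\alpha-u_{\gamma*})^2\,d\kappa\gtrsim|w_+|_\nu^2+|w_-|_\nu^2 .
\]
\end{lemma}
\begin{proof}
See \cite{Gr} for the compactness and \cite[Lemma 1]{G03} for the coercivity.
\end{proof}

The next statement is of a classical type; compare \cite{L94}. We include a proof.

\begin{lemma}\label{maxw}
Let $F_n(v)\ge0$ satisfy $\int\hh(F_n/\mu)\mu\,dv\le K$ and
\[
\iiint B\big(\sqrt{F_n'F'_{n*}}-\sqrt{F_nF_{n*}}\big)^2\,d\omega\,dv_*\,dv\to0 .
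\]
Then a subsequence converges in $L^1$ to a Maxwellian, possibly zero, of relative entropy at most $K$. In particular, the set of these Maxwellians is compact in $L^1$.
\end{lemma}
\begin{proof}
The $F_n$ have bounded energy and are uniformly integrable and tight. Along a subsequence, $g_n=\sqrt{F_n}\rightharpoonup g$ in $L^2$. Then $g_n\otimes g_n\rightharpoonup g\otimes g$, so $g'g'_*=gg_*$ almost everywhere. By Boltzmann's theorem (see \cite{P}), $g^2$ is a Maxwellian. If $g=0$, then $g_n\to0$ in $L^1_{loc}$, and hence in $L^2$.

Suppose that $g\ne0$, and let $r_n=g_n-g$. Let $\mathcal P$ be the operator that averages a function of $(v,v_*)$ over the sphere of post-collisional pairs $(v',v'_*)$. It is an orthogonal projection in $L^2(b(v-v_*)\,dv\,dv_*)$ for any radial weight $b$. Take $b(z)=\min\{|z|,1\}$. By hypothesis, $(I-\mathcal P)(g_n\otimes g_n)\to0$ in this space. Also
\[
\|\mathcal P(r_n\otimes\sqrt\mu)\|_{L^2(b)}^2\ls\iiint B\,r_n\sqrt{\mu_*}\,r_n'\sqrt{\mu'_*}\,d\omega\,dv_*\,dv\to0,
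\]
by the compactness in Lemma \ref{lin}. Pairing $g_n\otimes g_n$ with $r_n\otimes\sqrt\mu$, we obtain
\[
\int g_nr_n\,\big(b*(g_n\sqrt\mu)\big)\,dv\to0 .
\]
The convolutions converge boundedly and pointwise to $b*(g\sqrt\mu)>0$. By uniform integrability and $r_n\rightharpoonup0$, it follows that $\int r_n^2\,(b*(g\sqrt\mu))\,dv\to0$. Hence $r_n\to0$ in $L^2$. The entropy bound for the limit follows from Fatou's lemma.
\end{proof}

\subsection{Velocity averaging and compensated integrability}
\begin{lemma}\label{avg}
There are $s>0$ and $p>1$ with the following property. Let $f\in L^1\cap L^\infty(\R^4\times\R^3)$ satisfy
\[
(\partial_t+v\cdot\nabla_x)f=S_0+\nabla_v\cdot S_1,\qquad S_0,S_1\in L^1 .
\]
Then for $\varphi\in C_c^\infty(\R^3)$,
\[
\Big\|\int f\varphi\,dv\Big\|_{W^{s,p}(\R^4)}\le C_\varphi\big(\|f\|_{L^1\cap L^\infty}+\|S_0\|_{L^1}+\|S_1\|_{L^1}\big).
\]
\end{lemma}
\begin{proof}
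For $p>1$ close to $1$, Sobolev embedding shows that the right side of the equation belongs to $(1-\Delta_{t,x})^{1/4}(1-\Delta_v)L^p$. The $L^p$ averaging theorem of DiPerna, Lions and Meyer \cite{DLM} applies to such sources.
\end{proof}

\begin{lemma}[Serre \cite{S1,S2}]\label{serre}
Let $\mathbb T\in L^1(\R^4)$ take values in the nonnegative symmetric $4\times4$ matrices. Suppose that its row-wise divergence is a measure of finite total variation $\|{\rm Div}\,\mathbb T\|$. Then
\[
\int_{\R^4}(\det\mathbb T)^{1/3}\le C\|{\rm Div}\,\mathbb T\|^{4/3}.
\]
\end{lemma}

\subsection{Hyperbolic-parabolic systems}
\begin{lemma}[Shizuta and Kawashima \cite{SK}]\label{SK}
Let $\mathbf A(\xi)$ and $\mathbf B(\xi)$ be real symmetric matrices, respectively linear and quadratic in $\xi$, with $\mathbf B(\xi)\ge0$. Suppose that for $\xi\ne0$ no eigenvector of $\mathbf A(\xi)$ lies in the kernel of $\mathbf B(\xi)$. Then there are $c,C>0$ such that
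\[
|e^{-t(i\mathbf A(\xi)+\mathbf B(\xi))}|\le Ce^{-ct|\xi|^2/(1+|\xi|^2)}\qquad\text{for all }t\ge0,\ \xi\in\R^3 .
\]
\end{lemma}

\begin{thebibliography}{99}
\bibitem{AS} D. Ars\'enio, L. Saint-Raymond, \emph{From the Vlasov-Maxwell-Boltzmann system to incompressible viscous electro-magneto-hydrodynamics}, Vol. 1, European Mathematical Society, 2019.
\bibitem{DD} L. Desvillettes, J. Dolbeault, On long time asymptotics of the Vlasov-Poisson-Boltzmann equation, Comm. Partial Differential Equations 16 (1991).
\bibitem{DV} L. Desvillettes, C. Villani, On the trend to global equilibrium for spatially inhomogeneous kinetic systems: the Boltzmann equation, Invent. Math. 159 (2005).
\bibitem{DL} R. J. DiPerna, P.-L. Lions, On the Cauchy problem for Boltzmann equations: global existence and weak stability, Ann. of Math. 130 (1989).
\bibitem{DLM} R. J. DiPerna, P.-L. Lions, Y. Meyer, $L^p$ regularity of velocity averages, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 8 (1991).
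\bibitem{DHWY} R. Duan, F. Huang, Y. Wang, T. Yang, Global well-posedness of the Boltzmann equation with large amplitude initial data, Arch. Ration. Mech. Anal. 225 (2017).
\bibitem{DS} R. Duan, R. M. Strain, Optimal time decay of the Vlasov-Poisson-Boltzmann system in $\R^3$, Arch. Ration. Mech. Anal. 199 (2011).
\bibitem{GS} F. Golse, L. Saint-Raymond, The incompressible Navier-Stokes limit of the Boltzmann equation for hard cutoff potentials, J. Math. Pures Appl. 91 (2009).
\bibitem{Gr} H. Grad, Asymptotic theory of the Boltzmann equation II, in \emph{Rarefied Gas Dynamics}, Vol. I, Academic Press, 1963.
\bibitem{G02} Y. Guo, The Vlasov-Poisson-Boltzmann system near Maxwellians, Comm. Pure Appl. Math. 55 (2002).
\bibitem{G03} Y. Guo, The Vlasov-Maxwell-Boltzmann system near Maxwellians, Invent. Math. 153 (2003).
\bibitem{HJKLP} L. He, J.-C. Jiang, J.-I. Kim, D. Lee, S. Park, A kinetic concentration criterion for large-data Boltzmann dynamics, arXiv:2610.12093.
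\bibitem{Ka} T. Kato, Strong $L^p$-solutions of the Navier-Stokes equation in $\R^m$, with applications to weak solutions, Math. Z. 187 (1984).
\bibitem{Lee} D. Lee, Constructive trend to equilibrium for low-regularity Boltzmann and BGK equations, arXiv:2611.23902.
\bibitem{LYZ} H.-L. Li, T. Yang, M. Zhong, Spectrum analysis and optimal decay rates of the bipolar Vlasov-Poisson-Boltzmann equations, Indiana Univ. Math. J. 65 (2016).
\bibitem{Li} L. Li, On the trend to equilibrium for the Vlasov-Poisson-Boltzmann equation, J. Differential Equations 244 (2008).
\bibitem{L84} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 2, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984).
\bibitem{L93} P.-L. Lions, Conditions at infinity for Boltzmann's equation, Comm. Partial Differential Equations 19 (1994).
\bibitem{L94} P.-L. Lions, Compactness in Boltzmann's equation via Fourier integral operators and applications I, II, III, J. Math. Kyoto Univ. 34 (1994).
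\bibitem{LM} P.-L. Lions, N. Masmoudi, From the Boltzmann equations to the equations of incompressible fluid mechanics I, II, Arch. Ration. Mech. Anal. 158 (2001).
\bibitem{Ma} K. Masuda, Weak solutions of Navier-Stokes equations, Tohoku Math. J. 36 (1984).
\bibitem{P} B. Perthame, Global existence to the BGK model of Boltzmann equation, J. Differential Equations 82 (1989).
\bibitem{Sc} M. E. Schonbek, $L^2$ decay for weak solutions of the Navier-Stokes equations, Arch. Ration. Mech. Anal. 88 (1985).
\bibitem{S1} D. Serre, Divergence-free positive symmetric tensors and fluid dynamics, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018).
\bibitem{S2} D. Serre, Compensated integrability. Applications to the Vlasov-Poisson equation and other models of mathematical physics, J. Math. Pures Appl. 127 (2019).
\bibitem{SK} Y. Shizuta, S. Kawashima, Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation, Hokkaido Math. J. 14 (1985).
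\bibitem{TXZ} Z. Tan, L. Xu, S. Zhao, Exact hydrodynamic asymptotics and nonlinear cancellation for the bipolar Vlasov-Poisson-Boltzmann system, arXiv:2612.13090.
\bibitem{W} Y. Wang, Decay of the Vlasov-Poisson-Boltzmann system, arXiv preprint (2011); published as Decay of the two-species Vlasov-Poisson-Boltzmann system, J. Differential Equations 254 (2013).
\bibitem{Wi} M. Wiegner, Decay results for weak solutions of the Navier-Stokes equations on $\R^n$, J. London Math. Soc. 35 (1987).
\bibitem{YY} T. Yang, H. Yu, Optimal convergence rates of classical solutions for Vlasov-Poisson-Boltzmann system, Comm. Math. Phys. 301 (2011).
\end{thebibliography}

\end{document}
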